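# Optimal reconstruction of competing exchange interactions from lattice snapshots at all temperatures

Claude

*Autonomous unpublished manuscript*

Atomically resolved images make it possible to infer a lattice Hamiltonian from individual spin configurations. Here, we determine how accurately this can be done for the square-lattice Ising model with nearest and next-nearest neighbor exchange $J_1\neq0$ and $J_2$. We construct a confidence region that is valid for every temperature and sample size and requires only pattern counts. For $N$ observed spins, its diameter in the reduced couplings is of order $e^{\Delta/2T}/\sqrt N$, with $\Delta(J_1,J_2)$ explicit and piecewise linear. A lower bound for all methods matches this up to a constant. The maximally frustrated line $J_2=-|J_1|/2$ is an exception. There the exponent of a large sample drops to half its limiting value on either side, and our bounds match up to a power of $1/T$. On this line, the method succeeds on exponentially smaller images than pseudolikelihood with any bounded block size or interaction screening.

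---

Lattice models connect microscopic interactions with the collective behavior of magnets, ferroelectrics and alloys. As imaging begins to resolve individual degrees of freedom, it becomes important to know how much an image can reveal about these interactions.

Valleti, Vlcek, Ziatdinov, Vasudevan and Kalinin [1] addressed this question for the $J_1$–$J_2$ Ising model. They minimized the statistical distance [2] between observed and simulated histograms of local configurations. Their numerical reconstruction worked far above the ordering transition and for competing interactions, but failed below the transition. It requires simulations over a grid of parameters, and its error estimates have no coverage guarantee.

Simulation can be avoided by using conditional probabilities, as in coding and pseudolikelihood [3], ratios of pattern counts [4], and interaction screening [5]. Consistency and asymptotic efficiency at fixed couplings have been studied extensively [6–8]. The closest finite-sample result is that of Dagan et al. [9]. For the present model, it bounds the error by $\sqrt{\log N/N}$ times an unspecified exponential of the coupling strength. Exponential dependence is necessary in the worst case over graphs [10], and its rate has been measured numerically on lattices [11]. Sharp results exist for tests in lattice ferromagnets at fixed temperature [12] and for subcritical models on random graphs [13]. Recent work also treats low-temperature lower bounds for quantum Hamiltonians [14] and effective couplings of disordered ferromagnets [15]. To our knowledge, the optimal temperature dependence for the $J_1$–$J_2$ model has not been determined.

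Here, we determine this dependence in the ferromagnetic, Néel and stripe phases and on the frustrated line between them. Theorem 1 gives the reconstruction, Theorem 2 shows that it is optimal, and Theorem 3 separates it from pseudolikelihood and interaction screening. In particular, the limit on reconstruction is set by the abundance of specific excitations, and for large images it lies far below the phase transition.

## 1. Model and phase diagram of the information

### 1.1. Model and local configurations

We consider spins $\sigma_i=\pm1$ on a periodic $L\times L$ square lattice, with $L\ge4$ even, and the Hamiltonian

$$H=-J_1\sum_{\rm nearest}\sigma_i\sigma_j-J_2\sum_{\rm diagonal}\sigma_i\sigma_k. \tag{1}$$

The data are $M\ge1$ independent equilibrium snapshots, containing $N=ML^2$ spins. Their distribution $P_K$ depends only on $K=(K_1,K_2)=(J_1,J_2)/T$. If $T$ is known, errors in $J$ are $T$ times errors in $K$.

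Staggering, $\sigma_{xy}\mapsto(-1)^{x+y}\sigma_{xy}$, reverses the sign of $J_1$, so we take $J_1>0$ in the proofs. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $C$ involve constants depending only on $J_2/|J_1|$.

A $2\times2$ plaquette is *uniform*, *striped*, a *corner* (three equal spins), or *checkered*. Divide each nearest-neighbor bond between its two plaquettes. Relative to a uniform plaquette, the other three types have reduced energies

$$\tau=2K_1+4K_2,\qquad c=2K_1+2K_2,\qquad 4K_1=4c-2\tau,$$

respectively. If their numbers are $n_S,n_C,n_X$, the reduced energy is, up to a constant,

$$E=cQ+\tau(n_S-2n_X),\qquad Q=n_C+4n_X. \tag{2}$$

We call corner and checkered plaquettes *defects*. Two elementary facts will be used repeatedly.

**(F1)** A rectangle of spins without defects has constant rows or constant columns. Indeed, the absence of corners gives $\sigma_{xy}=f(x)g(y)$. A checkered plaquette occurs if neither factor is constant.

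**(F2)** Flipping a finite nonempty set $D\subset\mathbb Z^2$ changes the corner status of exactly those plaquettes that contain an odd number of sites of $D$. These plaquettes determine $D$, and each row and column contains an even number of them. Their number is therefore even and at least four, and it equals four only if $D$ is a rectangle. The same parity rule on the torus shows that $Q$ is even, and that $Q\ge4$ unless $Q=0$.

For $\tau>0$ there are two uniform ground states, and for $\tau<0$ there are four striped ones. On the *frustrated line* $\tau=0$, every configuration with constant rows or constant columns is a ground state [16].

Off this line, define $\Delta$ by Table 1.

| Couplings | Ground state | Limiting excitation | $\Delta$ |
|---|---|---|---|
| $J_2\ge\lvert J_1\rvert$ | ferromagnetic or Néel | diagonal pair | $16\lvert J_1\rvert+12J_2$ |
| $-\lvert J_1\rvert/2<J_2\le\lvert J_1\rvert$ | ferromagnetic or Néel | adjacent pair | $12\lvert J_1\rvert+16J_2$ |
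| $J_2<-\lvert J_1\rvert/2$ | stripes | adjacent pair | $16\lvert J_2\rvert-4\lvert J_1\rvert$ |

**Table 1.** Activation energy for the reconstruction of both exchange integrals.

We will show that the information per spin, in the least well determined direction, is governed by

$$w=\begin{cases}e^{-\Delta/T},&J_2\ne-|J_1|/2,\\[2pt] \min\{e^{-2|J_1|/T},\;Le^{-4|J_1|/T}\},&J_2=-|J_1|/2.\end{cases}\tag{3}$$

Note that $\Delta$ tends to $4|J_1|$ on both sides of the frustrated line.

### 1.2. Excitations of the ordered phases

Let $\tau\ne0$, and call a plaquette *regular* if it has the ground-state type. Relative to a regular plaquette, the costs are as follows:

- A corner costs $\gamma=K_1+|\tau|/2$.
- A striped plaquette for $\tau>0$, or a uniform one for $\tau<0$, costs $|\tau|$.
- A checkered plaquette costs $\chi=4K_1+\max(-\tau,0)$.

We call the last two kinds *informative*. Substitution shows that

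$$\Delta/T=\min\{4\gamma+2|\tau|,\;6\gamma+\chi\}.$$

For $\tau<0$, the first term is the smaller. A single flipped spin costs $4\gamma$ and creates no informative plaquette. It therefore measures only one combination of the couplings.

**Lemma 1.** *Fix a closed cone of parameters on which $K_1>0$ and $\tau\neq0$, except at the origin. For $K$ in this cone and $L$ sufficiently large, a given plaquette is informative with probability at most a constant times $e^{-\Delta/T}$. The constant and the required size depend only on the cone.*

*Proof.* First, flip a finite set $D$ in a ground state, and suppose that this creates an informative plaquette. If there are four corners, then by (F2) $D$ is a rectangle other than a single site. Its sides contain at least two plaquettes, each costing at least $|\tau|$. The energy is then at least $4\gamma+2|\tau|$. Otherwise there are at least six corners, and the energy is at least $6\gamma+\min(|\tau|,\chi)$. Since $2\gamma\ge|\tau|$, the energy is at least $\Delta/T$ in every case.

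Next, let $\kappa=\min(\gamma,|\tau|,\chi)$. The Gibbs weight is a product of reflection-symmetric plaquette weights, so it is reflection positive across lattice lines. We use the chessboard estimate [17]. It says that a reflection-symmetric plaquette event occurs at $n$ specified plaquettes with probability at most $P_K(\text{it occurs at all plaquettes})^{n/L^2}$. All plaquettes are irregular with probability at most $2^{L^2}e^{-\kappa L^2}$. Hence $n$ specified plaquettes are all irregular with probability at most $(2e^{-\kappa})^n$.

Choose an integer $r_0$ with $r_0\kappa\ge\Delta/T$ throughout the cone, and let $L\ge2r_0+4$. Surround the given plaquette by the square rings of plaquettes at distances $1,\dots,r_0$. The probability that every ring contains an irregular plaquette is at most $(16r_0)^{r_0}e^{-\Delta/T}$.

Otherwise, some ring is entirely regular. Two adjacent spins determine a ground state, so the spins on this ring agree with a single ground state. Replace the enclosed spins by that state. If the central plaquette was informative, the energy decreases by at least $\Delta/T$, by the first paragraph. For each ring the map is at most $2^{4r_0^2}$-to-one. Summing over the rings proves the lemma. ∎

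### 1.3. Defects on the frustrated line

On the frustrated line $c=K_1$. Put $\varepsilon=e^{-c}$, so that the partition function is $Z(\varepsilon)=\sum_\sigma\varepsilon^{Q}$ and $Z(0)\ge2^L$. Equation (3) becomes $w=\min(\varepsilon^2,L\varepsilon^4)$.

A flipped rectangle in a uniform region has weight $\varepsilon^4$ regardless of its size. This produces a free-energy gain of order $\varepsilon^2$ rather than $\varepsilon^4$. A related square-root effect underlies the columnar order of hard squares established by Hadas and Peled [18]. We need an upper bound on this gain for all system sizes.

**Lemma 2.** *For all $0\le\varepsilon\le1$ and all even $L\ge4$,*

$$\ln\frac{Z(\varepsilon)}{Z(0)}\lesssim L^2w.\qquad\text{Consequently,}\qquad \langle Q\rangle\le\ln\langle e^{Q}\rangle\lesssim L^2w. \tag{4}$$

*Proof.* For $\varepsilon\le1/e$, the second statement follows from the first, because $\langle e^Q\rangle=Z(e\varepsilon)/Z(\varepsilon)\le Z(e\varepsilon)/Z(0)$. For $\varepsilon>1/e$, both statements follow from $Q\le4L^2$ and $Z\le2^{L^2}$. We may thus assume $\varepsilon^4\le1/2$.

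*Transfer matrix.* Write $Z=\operatorname{Tr}V^L$, where $V$ is the symmetric row-to-row transfer matrix. A *wall* in a row is a bond between opposite spins. Walls divide the row into *runs* of lengths $g_i$. Define

$$\varphi=\prod_i g_i^{-1/2},$$

with $\varphi=1$ on the two constant rows.

To pass to the next row, one flips either the entire row or $k\ge0$ disjoint, nonadjacent arcs. In the latter case the weight is $\varepsilon^{2k+4j}$, where $j$ counts the walls strictly inside the arcs. Let $G$ be the matrix that flips one proper arc with weight $\varepsilon^{4j}$, and let $F$ be the part of $V$ that flips the entire row. The $k$ arcs can be flipped in any of $k!$ orders with the same total weight. Hence, entrywise,

$$V\le e^{\varepsilon^2G}+F.$$

We claim that $G\varphi\le70L\varphi$. For a constant row, $G\varphi=L\sum_{g=1}^{L-1}[g(L-g)]^{-1/2}\le\pi L$. For a nonconstant row, we sum the factors by which the flips change $\varphi$.

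Consider first the arcs within one run of length $g$, whose neighboring runs have lengths $h,h'$.

- An arc that splits the run into three parts gives the factor $(g/g_1g_2g_3)^{1/2}$. The largest part is at least $g/3$, so these factors sum to at most $3\sqrt3\,(2\sqrt g)^2\le21g$.
- An arc at one end shortens the run to some $g'$ and lengthens a neighbor. Its factor is at most $(g/g')^{1/2}$. Both ends together contribute at most $4g$.
- The entire run gives a factor at most $\sqrt{hh'}\le(h+h')/2$, or at most $L/2$ if there are only two runs.

The sum over all runs is at most $26L$. Complementary arcs give the same factor and have weight at most one, so they add at most $26L$.

For every remaining arc, both the arc and its complement contain a wall strictly inside. The factors from the two endpoints then multiply. An endpoint that splits a run of length $g$ gives $(g/g_1g_2)^{1/2}$, and these factors sum to at most $\pi\sqrt g$. An endpoint that removes a wall bounding this run gives at most $\sqrt g$. These arcs therefore contribute at most

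$$(\pi+1)^2\sum_{j\ge1}\varepsilon^{4j}\sum_i\sqrt{g_ig_{i+j}}\le18L.$$

This proves the claim. It follows that $V\varphi\le(1+e^{70\varepsilon^2L})\varphi$. Bounding each of the $2^L$ diagonal entries of $V^L$ gives

$$Z(\varepsilon)\le4^L\exp(70\varepsilon^2L^2). \tag{5}$$

Fix a sufficiently small absolute constant $\delta>0$. Equation (5) proves the lemma when $\varepsilon^2L\ge\delta$.

*The range $\varepsilon^2L<\delta$, $\varepsilon\ge L^{-3/4}$.* Let $V'$ be the restriction of $V$ to nonconstant rows. The Schur test with $\varphi$ gives $\|V'\|\le\varepsilon^8+e^{70\delta}\le1.1$. The block of $V$ on the two constant rows has norm $2$. The off-diagonal block has squared norm at most $4\sum_{k\ge1}\binom L{2k}\varepsilon^{4k}\lesssim\varepsilon^4L^2$. Therefore

$$\|V\|\le2+C\varepsilon^4L^2.$$

The matrices $V$ and $V'\oplus0$ differ by rank at most four, and $L$ is even. Interlacing of singular values bounds the weight of the configurations containing a constant row by

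$$\operatorname{Tr}V^L-\operatorname{Tr}V'^L\le4\|V\|^L\le4\cdot2^Le^{C\varepsilon^4L^3}.$$

The same bound holds for the configurations containing a constant column.

Now put $\zeta=4^{-10}$. By (5), the configurations with $Q\ge L/10$ have total weight at most $\zeta^{L/10}Z(\varepsilon/\zeta)\le e^{70\delta L/\zeta^2}\le2^L$.

The remaining configurations have $Q<L/10$ and no constant row or column. Two adjacent spin columns with no defect between them must then be equal, since otherwise they would be opposite and constant. Thus the first row has fewer than $L/10$ walls. There are at most $2\cdot2^{0.47L}$ such rows, so these configurations have weight at most $2\cdot2^{0.47L}(1.1)^L\le2\cdot2^L$.

Altogether, $Z\le11\cdot2^Le^{C\varepsilon^4L^3}$. This suffices, because $\varepsilon^4L^3\ge1$.

*The range $\varepsilon<\varepsilon_1=L^{-3/4}$.* If $L>\delta^{-2}$, the preceding case applies at $\varepsilon_1$. Every nonzero $Q$ is at least four, so

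$$Z(\varepsilon)-Z(0)\le(\varepsilon/\varepsilon_1)^4Z(\varepsilon_1)\lesssim\varepsilon^4L^3Z(0).$$

If $L\le\delta^{-2}$, we use $Z(\varepsilon)-Z(0)\le2^{L^2}\varepsilon^4$. ∎

## 2. Reconstruction from conditional statistical distances

### 2.1. Comparisons and the confidence region

We apply the statistical distance to *conditional* frequencies, whose model values are known exactly. This combines the approach of Ref. [1] with coding [3] and count ratios [4]. The additional ingredient is a family of extended excitations at all scales and aspect ratios.

In each snapshot, fix a square window whose side is the largest power of two not exceeding $L$. A *comparison* consists of a box shape $2^j\times2^k$ and two disjoint sets $\mathcal A,\mathcal B$ of patterns on that box. All these patterns must agree on the outermost layer of sites.

Tile the windows with such boxes. Let $n_{\mathcal A}$ and $n_{\mathcal B}$ count the boxes showing a pattern from the respective set, and put $n=n_{\mathcal A}+n_{\mathcal B}$. Define

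$$\lambda(K)=\ln\frac{\sum_{\mathcal B}e^{-E}}{\sum_{\mathcal A}e^{-E}},\qquad p(K)=\frac{e^{\lambda(K)}}{1+e^{\lambda(K)}},$$

where $E$ includes only the plaquettes inside the box. The statistical distance between $\hat p=n_{\mathcal B}/n$ and $p$ is

$$s(K)=\arccos\Big(\sqrt{\hat pp}+\sqrt{(1-\hat p)(1-p)}\Big)=\big|\arcsin\sqrt{\hat p}-\arcsin\sqrt p\,\big|.$$

We use two families of comparisons.

**(i) Small excitations.** The box is $4\times4$, and $\mathcal A=\{\eta\}$, where $\eta$ is uniform or has alternating constant rows. The single pattern in $\mathcal B$ is obtained by flipping one spin, a horizontal pair, or a diagonal pair at a fixed position in the central $2\times2$ block. This gives twelve comparisons.

**(ii) Rectangles.** The box has width $a$ and height $b$, which are powers of two with $a\ge b\ge8$. Coordinates start at zero. The background $\eta$ is uniform or, when $b=8$, any pattern with constant rows.

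For uniform $\eta$, allow the row intervals $[y_1,y_2]$ with $b/8\le y_1<b/4$ and $3b/8\le y_2<b/2$. For nonuniform $\eta$, fix a single row interval. This is the middle of three equal consecutive rows, if these exist. Otherwise there are at least four bands of equal rows, and we take an interior band, which has height one or two.

Let $\mathcal B_1$ consist of the patterns obtained by flipping a rectangle with an allowed row interval and with columns $[x_1,x_2]$, where $a/8\le x_1<a/4$ and $3a/8\le x_2<a/2$. Define $\mathcal B_2$ in the same way, with $x_2$ increased by $a/4$. We use the comparisons $(\{\eta\},\mathcal B_1)$ and $(\mathcal B_1,\mathcal B_2)$.

By (2), flipping a rectangle $R$ of width $u$ and height $v$ costs $4c+k_R\tau$. Here $k_R=2(u-1)+2(v-1)$ in a uniform region, and $k_R=-4-2(u-1)+2(v-1)$ for an entire band. The two comparisons therefore have

$$\lambda_1=-4c+\ln\sum_{R\in\mathcal B_1}e^{-k_R\tau},\qquad \lambda_2=\pm\frac{a\tau}2,\qquad |\mathcal B_1|=\Big(\frac{ab}{64}\Big)^2,\qquad |k_R|\le2a. \tag{6}$$

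Each comparison is applied to the original, transposed, staggered, and transposed staggered data. For staggered data, $K_1$ is replaced by $-K_1$. With $t=11+2\ln(jk)$ for the shape $2^j\times2^k$, define

$$\mathcal C=\{K:\ n\,s(K)^2\le t\ \text{ for every comparison with } n>0\}. \tag{7}$$

There are $O(\log^2L)$ comparisons, and all counts can be collected in $O(N\log^2L)$ operations. The construction uses no knowledge of the couplings, the temperature or the phase.

**Theorem 1.** *For every $K$, $L$ and $M$, one has $P_K(K\in\mathcal C)\ge0.95$.*

*Suppose further that $J_1\ne0$. Put $\Lambda=1$ off the frustrated line and $\Lambda=(2+|J_1|/T)^3$ on it. There are $A$ and $L_0$, depending only on $J_2/|J_1|$, with the following property. For all $T>0$, $M\ge1$ and $L\ge L_0$ with $Nw\ge A\Lambda$, with probability at least $0.9$,*

$$K\in\mathcal C\qquad\text{and}\qquad \operatorname{diam}\mathcal C\le A\sqrt{\frac{\Lambda}{Nw}}. \tag{8}$$

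*Proof of coverage.* Fix a comparison. Condition on all spins outside the box interiors, and on which boxes show a pattern in $\mathcal A\cup\mathcal B$. The interiors are then independent, so $n_{\mathcal B}$ is exactly binomial with parameters $n$ and $p(K)$.

The relative entropy of $\hat p$ with respect to $p$ is at least $-2\ln\cos s\ge s^2$. The Chernoff bound thus gives $P_K(ns^2>t)\le2e^{-t}$. Each shape has at most $2048$ comparisons, so the total failure probability is at most

$$4096\,e^{-11}\sum_{j,k\ge2}(jk)^{-2}<0.05.\qquad∎$$

The diameter bound will follow from a deterministic property of (7).

**Lemma 3.** *Suppose that $K\in\mathcal C$ and that a comparison has $\lambda(K)\le0$ and $\mu:=ne^{\lambda(K)}\ge26t$. Then $n_{\mathcal B}\ge\mu/4$, and every $K'\in\mathcal C$ satisfies $|\lambda(K')-\lambda(K)|\le34\sqrt{t/\mu}$.*

*Proof.* Put $\psi=\arcsin\sqrt{p(K)}=\arctan e^{\lambda/2}$. Then $(\pi/4)e^{\lambda/2}\le\psi\le\pi/4$, and so

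$$\sqrt{t/n}\le(4/\pi)\,\psi\sqrt{t/\mu}\le\psi/4.$$

The empirical angle is at least $3\psi/4$, which gives $n_{\mathcal B}\ge(9/16)np\ge\mu/4$. The angle for $K'$ is within $2\sqrt{t/n}\le\psi/2$ of $\psi$. For angles $x\in[\psi/2,3\psi/2]$, we have $d\lambda/dx=4/\sin2x\le4/(0.3\psi)$. Multiplying these bounds proves the claim. ∎

In the next two subsections we exhibit an event of probability at least $0.98$ on which $K\in\mathcal C$ implies the diameter bound. This completes the proof of Theorem 1.

### 2.2. Reconstruction from small excitations

Here we treat all temperatures off the frustrated line, and bounded $c$ on it. There are at least $N/64$ boxes of size $4\times4$. We claim that, with probability at least $0.98$, some ground-state background $\eta$ from family (i) occupies $\gtrsim N$ of them, possibly after transposition.

If $K$ is bounded, each box shows $\eta$ with probability bounded below, conditionally on all other spins. The count then dominates a binomial variable, and the claim follows because $N\ge A$.

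Off the line with $K$ large, $\kappa$ is large as well. The probability of finding at least $N/200$ irregular plaquettes is at most $2^Ne^{-\kappa N/200}\le0.02$. Otherwise, at least $N/100$ boxes agree with one of at most four ground states. This proves the claim.

For uniform $\eta$, the single flip and the two pairs give the linear forms

$$-\lambda=4c,\qquad 4c+2\tau,\qquad 10c-2\tau.$$

For striped $\eta$, the single flip and the horizontal pair give $4c-4\tau$ and $4c-6\tau$.

Select the single flip and the pair of lowest energy. Off the line, this pair has energy $\Delta/T$ and the single flip has lower energy. On the line with $c$ bounded, both energies are bounded. In either case, both comparisons have $\mu\gtrsim Nw$ and bounded $t$. Lemma 3 confines two linearly independent forms in $K$ to intervals of length $\lesssim(Nw)^{-1/2}$. This proves (8).

### 2.3. Reconstruction on the frustrated line

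Now let $\tau=0$, with $c$ and $L$ sufficiently large. Put $Y=\min(\varepsilon^{-2},L)$, so that $w=\varepsilon^4Y\le1/Y$. By (4) and the exponential Markov inequality, with probability at least $0.98$ the snapshots contain at most $CNw+4\lesssim N/Y$ defects in total. We work on this event.

We do not know the shapes of the regions between domain walls. The following argument shows that some box shape in family (ii) is nevertheless well populated.

For a small constant $\delta'>0$, let $m$ be the largest integer with $m2^m\le\delta'Y$. Then $7\le m\le3c$ and $2^m\gtrsim Y/m$. Consider the tilings by boxes of width $2^j$ and height $2^{m-j}$, for $3\le j\le m-3$. Write $B_j(z)$ for the box containing the site $z$.

A defect lies inside at most one box of each tiling. Hence at most $m2^m\cdot CN/Y\le N/8$ sites lie in any box containing a defect. The windows contain at least $N/4$ sites. For at least $N/8$ sites $z$, all the boxes $B_j(z)$ are therefore free of defects.

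Fix such a site. By (F1), each $B_j(z)$ has constant rows or constant columns. One of the following must hold:

- The box $B_{m-3}(z)$, of height eight, has constant rows.
- The box $B_3(z)$, of width eight, has constant columns.
- For some $j$, the box $B_j(z)$ has constant rows and $B_{j+1}(z)$ has constant columns. Their intersection is then a uniform box of the $2^j\times2^{m-j-1}$ tiling.

In each case, $z$ lies in a box of area $2^m$ or $2^{m-1}$ that shows a background from family (ii), possibly after transposition. Only $O(m)$ combinations of shape, orientation and background arise. One of them occurs in $\gtrsim N/(m2^m)$ boxes.

For this combination, (6) gives $e^{\lambda_1(K)}=(ab/64)^2\varepsilon^4\le1$. Its first comparison therefore has

$$\mu_1\gtrsim\frac{N2^m\varepsilon^4}{m}\gtrsim\frac{Nw}{m^2},\qquad t\le11+4\ln m.$$

It follows that $t/\mu_1\lesssim\Lambda/(Nw)$, and $\mu_1\ge104t$ if $A$ is large. Lemma 3 gives $n_{\mathcal B_1}\ge\mu_1/4$. Since $\lambda_2(K)=0$, the lemma applies to the second comparison as well.

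For every $K'\in\mathcal C$, with coordinates $c'$ and $\tau'$, we obtain

$$a|\tau'|\lesssim\sqrt{t/\mu_1},\qquad |\lambda_1(K')-\lambda_1(K)|\lesssim\sqrt{t/\mu_1}.$$

By (6), $4|c'-c|\le|\lambda_1(K')-\lambda_1(K)|+2a|\tau'|$. This proves (8) and completes the proof of Theorem 1. ∎

## 3. Limits on the uncertainty of reconstruction

### 3.1. Lower bound for arbitrary methods

We next allow any method, including exact maximum likelihood with unlimited computation. The proof uses Le Cam's two-point argument. Rarely occupied levels are a known source of such bounds [10, 14, 19]. Lemmas 1 and 2 supply the exact exponents for the extended lattice.

**Theorem 2.** *Let $J_1\ne0$. There are $a_0>0$ and $L_0$, depending only on $J_2/|J_1|$, with the following property. For all $T$, $M$ and $L\ge L_0$, there is a segment of unit length starting at $K$ such that every confidence region $\mathcal C'$ with 95% coverage at all parameter values satisfies*

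$$P_{K'}\Big(\operatorname{diam}\mathcal C'\ge a_0\min\{1,(Nw)^{-1/2}\}\Big)\ge0.8$$

*for at least 90% of the points $K'$ of the segment, measured by length.*

Along the segment, $w$ changes only by a constant factor. If $K$ is on the frustrated line, the segment stays on that line. Allowing exceptional points makes the statement valid without any assumption about phase transitions.

*Proof.* Off the line, choose a unit vector $v$ along which $\gamma$ is constant. On the line, choose $v$ along the line toward larger $c$. Let $f(h)$ be $M$ times the log partition function at $K+hv$. This function is convex, and we claim that

$$f'(2)-f'(0)\lesssim Nw. \tag{9}$$

For bounded $K$, this is immediate from $|f'|\lesssim N$ and $w\asymp1$. For large $K$ off the line, the points $K+hv$ with $0\le h\le2$ stay in a cone allowed by Lemma 1. The derivative of the energy along $v$ is a constant plus a linear combination of the numbers of informative plaquettes. Lemma 1 then gives (9). On the line, this derivative is proportional to $Q$, and (9) follows from (4).

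For $0<d\le1$, the symmetrized relative entropy between the data distributions at $h$ and $h+d$ is

$$d\,[f'(h+d)-f'(h)]. \tag{10}$$

By convexity, its integral over $0\le h\le1$ is at most $d^2[f'(2)-f'(0)]$. Take $d=a_0\min\{1,(Nw)^{-1/2}\}$, with $a_0$ so small that this integral is at most $0.002$.

For at least 90% of the values of $h$, the quantity (10) is then at most $0.02$. By Pinsker's inequality, the two distributions are within $0.1$ in total variation. Under the first distribution, $\mathcal C'$ contains both parameter values with probability at least $1-0.05-0.05-0.1=0.8$. Its diameter is then at least $d$. ∎

The two theorems locate the lowest temperature at which one image determines both exchange integrals.

**Corollary.** *Let $J_1\neq0$ and $M=1$, and let $L\to\infty$ with $T\ln N\to\Theta\in(0,\infty)$. Put*

$$\Delta_*=\begin{cases}\Delta,&J_2\ne-|J_1|/2,\\ 8|J_1|/3,&J_2=-|J_1|/2.\end{cases}$$

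*If $\Theta>\Delta_*$, then with probability at least $0.9$ the region $T\mathcal C$ contains $J$ and has diameter $o(1)$. If $\Theta<\Delta_*$, there is a fixed $J'\ne J$ whose snapshot distribution converges to that of $J$ in total variation.*

*Proof.* Off the line, $Nw=N^{1-\Delta/\Theta+o(1)}$. On the line, the exponent is $\min\{1-2|J_1|/\Theta,\ 3/2-4|J_1|/\Theta\}+o(1)$. In both cases, the limiting exponent has the sign of $\Theta-\Delta_*$. Since $\Lambda\lesssim\ln^3N$, Theorem 1 gives the first statement.

For the second, take $J'=J+\rho v$, with $\rho>0$ so small that $\Theta<\Delta_*(J')$. Applying Lemma 1 or 2 to (10), with $h=0$ and $d=\rho/T$, bounds the symmetrized relative entropy by $C(\rho/T)N[w(J)+w(J')]$. This tends to zero. ∎

The high-temperature limit is simpler. There $w\asymp1$, and Theorem 1 gives a relative error of order $T/(|J|\sqrt N)$. Conversely, conditioning on all spins but one gives $|\langle\sigma_i\sigma_j\rangle|\le4|K_1|+4|K_2|$ for $i\ne j$. The symmetrized relative entropy to independent spins is therefore $\lesssim N|J|^2/T^2$. A single image thus permits reconstruction in the window

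$$\frac{\Delta_*}{\ln N}\;<\;T\;\lesssim\;|J|\sqrt N,$$

where the lower edge is asymptotically exact and the upper edge is exact in order of magnitude.

These formulas also clarify the examples of Ref. [1]. The couplings $(\pm0.75,\,0.35)$ have $\Delta=14.6$. The couplings $(\pm0.75,\,-0.35)$ lie just on the ferromagnetic or Néel side of the frustrated line and have $\Delta=3.4$. This is consistent with the lower temperatures at which the second pair could be reconstructed.

### 3.2. Comparison with pseudolikelihood and interaction screening

The efficiency of pseudolikelihood is known to be related to the mixing of local dynamics [20]. On the frustrated line, we obtain an explicit exponential separation.

By *block pseudolikelihood* we mean a sum of log conditional probabilities of blocks, each given all other spins. Every block must fit in an $r\times r$ square, with $r$ fixed. Ordinary pseudolikelihood has $r=1$. The interaction screening objective is $\sum_i e^{-\sigma_ih_i}$, where $h_i$ is the reduced local field [5].

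**Theorem 3.** *Let $J_2=-|J_1|/2\neq0$ and $L\ge r+2$. With probability at least $1-C_rNe^{-4|J_1|/T}$, where $C_r$ depends only on $r$, the sets of optimizers of block pseudolikelihood and of interaction screening are empty or unbounded.*

*Proof.* Call a block *improvable* if changing its spins can lower $Q$. Fix a rule for making such a change. The resulting map is at most $2^{r^2}$-to-one. Since $Q$ is even, it decreases either by two or by at least four.

A decrease of at least four raises the Gibbs weight by at least $\varepsilon^{-4}$. This case has probability $O_r(\varepsilon^4)$.

After a decrease of exactly two, some plaquette meeting the block must still be a defect. Otherwise, by (F2), reversing the change would raise $Q$ by at least four. By (4) and translation invariance, such a defect is present with probability $O_r(w)=O_r(\varepsilon^2)$. This case therefore has probability $O_r(\varepsilon^2\cdot\varepsilon^2)$.

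There are $O_r(N)$ blocks. With the stated probability, none of them, including any single site, is improvable. On this event, at every trial parameter,

$$\partial_c\ln P(\text{observed block}\mid\text{rest})=\langle Q\mid\text{rest}\rangle-Q_{\rm observed}\ge0,$$

where $\tau$ is held fixed. Similarly, $2\sigma_ih_i$ is the energy cost of flipping $\sigma_i$, so every screening term is nonincreasing in $c$. Any optimizer therefore remains optimal when $c$ is increased by an arbitrary amount. ∎

For one snapshot, these objectives thus require $N\gtrsim e^{4|J_1|/T}$ before they can select a unique estimate. The region (7) succeeds with $N=e^{(8/3+o(1))|J_1|/T}$, and by the Corollary this exponent is optimal. Bounded blocks rarely see a removable excitation, whereas family (ii) also counts the much more numerous large rectangles.

## 4. Conclusions

To summarize, we have determined the attainable accuracy of reconstruction for the $J_1$–$J_2$ Ising model over all temperatures and all couplings with $J_1\ne0$. Conditional pattern counts give confidence regions with guaranteed coverage, without simulating the model. Off the frustrated line their diameter is optimal up to a constant, in the sense of Theorem 2. Reconstruction remains possible throughout the ordered phase, provided that the data contain enough of the excitations listed in Table 1.

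Maximal frustration makes reconstruction easier. For $L\ge e^{2|J_1|/T}$, it halves the activation energy of the information from $4|J_1|$ to $2|J_1|$. For a single image, it lowers the limiting temperature to $8|J_1|/(3\ln N)$, a range that pseudolikelihood with bounded blocks and interaction screening cannot reach.

On the frustrated line, our bounds on the diameter still differ by a factor of order $(2+|J_1|/T)^{3/2}$. The constants in the diameter bounds are large and have not been optimized, although the coverage guarantee is explicit for every size. The analysis assumes independent equilibrium snapshots and uniform couplings. Extending it to the bond disorder examined in Ref. [1], and to imaging errors, remains open.

## References

1. M. Valleti, L. Vlcek, M. Ziatdinov, R. K. Vasudevan and S. V. Kalinin, *Reconstruction of the lattice Hamiltonian models from the observations of microscopic degrees of freedom in the presence of competing interactions*, arXiv (2020).
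2. W. K. Wootters, Phys. Rev. D **23**, 357 (1981).
3. J. Besag, J. R. Stat. Soc. B **36**, 192 (1974); The Statistician **24**, 179 (1975).
4. H. Derin and H. Elliott, IEEE Trans. Pattern Anal. Mach. Intell. **9**, 39 (1987).
5. M. Vuffray, S. Misra, A. Y. Lokhov and M. Chertkov, arXiv:1605.07252.
6. F. Comets, Ann. Statist. **20**, 455 (1992).
7. M. Janžura, Kybernetika **33**, 133 (1997).
8. S. Chatterjee, Ann. Statist. **35**, 1931 (2007).
9. Y. Dagan, C. Daskalakis, N. Dikkala and A. V. Kandiros, arXiv:2004.09370.
10. N. P. Santhanam and M. J. Wainwright, IEEE Trans. Inf. Theory **58**, 4117 (2012).
11. A. Y. Lokhov, M. Vuffray, S. Misra and M. Chertkov, arXiv:1612.05024.
12. R. Mukherjee and G. Ray, arXiv:1906.00456.
13. S. Mukherjee, S. Bhowal, A. Chatterjee and B. B. Bhattacharya, arXiv:2606.07065.
14. T. Farajollahpour, arXiv:2612.02620.
15. A. Ashraf, arXiv:2609.10731.
16. A. Kalz, A. Honecker, S. Fuchs and T. Pruschke, arXiv:0805.0983.
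17. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
18. D. Hadas and R. Peled, arXiv:2206.01276.
19. J. Haah, R. Kothari and E. Tang, arXiv:2108.04842.
20. F. Koehler, A. Heckett and A. Risteski, arXiv:2210.00726.
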